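\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
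\newcommand{\dd}{\,\mathrm d}

\title{The exponent of higher integrability for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far beyond $L^2$ the velocity gradient is integrable for weak solutions of kinetic Fokker-Planck equations with rough coefficients. Let $K^2$ be the ellipticity ratio. We prove that (1) the best exponent exceeds $2$ by an amount comparable to $1/(K-1)$, uniformly in $K>1$ and in the dimension; (2) it equals $2K/(K-1)$ if the diffusion matrix is uniformly continuous in the position variable; (3) without this continuity it is strictly smaller than $2K/(K-1)$, for every $K>1$. The sharp elliptic and parabolic exponent therefore does not extend to general kinetic equations. The lower bound in (1) comes from a dimension-free $L^p$ estimate for the Kolmogorov equation, with a constant that is linear in $p$.
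\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the integrability of $\nabla_v f$ when $f$ is a real-valued weak solution of
\begin{equation}\label{e:main}
(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot(\cA\nabla_vf)+\cB\cdot\nabla_vf+\cS
\end{equation}
in a subset of $\R\times\R^d\times\R^d$. The coefficients are measurable, $\cA$ is real symmetric with eigenvalues in $[\lambda,\Lambda]$, where $0<\lambda<\Lambda$, and $|\cB|\le\Lambda$. The geometry of the problem is given by the dilations $\delta_r(t,x,v)=(r^2t,r^3x,rv)$, the Galilean product
\[
(t_0,x_0,v_0)\circ(t,x,v)=(t_0+t,\,x_0+x+tv_0,\,v_0+v),
\]
and the cylinders $Q_r(z_0)=z_0\circ Q_r$, where $Q_r=(-r^2,0]\times B_{r^3}\times B_r$.

Guerand, Imbert and Mouhot \cite[Theorem~2]{GIM} proved that $\nabla_vf$ is locally in $L^{2+\eps}$ for some $\eps>0$. Their $\eps$ comes from a kinetic Gehring lemma and is smaller than $75^{-(4d+2)}$. We ask how large it really is. Set
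\[
K=\sqrt{\Lambda/\lambda},\qquad p_K=\frac{2K}{K-1}=2+\frac2{K-1}.
\]
The number $p_K$ is the critical exponent for elliptic equations in the plane, and it is the natural guess for \eqref{e:main}. Our first result reaches a fixed proportion of the gain $p_K-2$ in every dimension.

\begin{theorem}[Dimension-free gain of integrability]\label{t:gain}
Let $\gamma>1$, $R>0$, and let
\[
2<p\le 2+\max\Big\{\frac1{4K},\frac{10^{-4}}{K-1}\Big\}.
\]
Let $\sigma\in[2,p]$ satisfy $\frac1\sigma<\frac1p+\frac1{4d+2}$. Then every weak solution of \eqref{e:main} in $Q_{\gamma R}(z)$ satisfies
\begin{equation}\label{e:gain}
\|\nabla_vf\|_{L^p(Q_R(z))}\le C\big(\|\nabla_vf\|_{L^2(Q_{\gamma R}(z))}+\|\cS\|_{L^\sigma(Q_{\gamma R}(z))}\big),
\end{equation}
where $C$ depends only on $d,\lambda,\Lambda,p,\sigma,\gamma,R$.
\end{theorem}

The second result confirms the guess when $\cA$ is rough in $(t,v)$ only.

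\begin{theorem}[Optimal exponent under continuity in $x$]\label{t:sharp}
Assume that
\[
|\cA(t,x,v)-\cA(t,x',v)|\le\omega(|x-x'|)
\]
for some modulus of continuity $\omega$. Then Theorem~\ref{t:gain} holds for all $2<p<p_K$, with $C$ depending also on $\omega$.
\end{theorem}

This range is optimal: Dong and Li \cite{DL} constructed a coefficient and a solution, both independent of $x$, with $\nabla_vf\notin L^{p_K}_{\rm loc}$. The third result shows that the guess is false in general.

\begin{theorem}[Roughness in $x$ lowers the exponent]\label{t:counter}
There is an absolute constant $c_0\in(0,1)$ with the following property. For all $d\ge1$ and $0<\lambda<\Lambda$, there are a scalar coefficient $\cA$ with values in $[\lambda,\Lambda]$ and a weak solution $f$ of \eqref{e:main} in $Q_1$, with $\cB=0$ and $\cS=0$, such that
\[
\nabla_vf\notin L^p(Q_{1/2})\qquad\text{for }\ p=2+\frac{2-c_0}{K-1}.
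\]
\end{theorem}

\begin{remark}
Let $p_*(d,K)$ be the supremum of the exponents $p$ for which \eqref{e:gain} holds, with $\sigma=p$, for all equations \eqref{e:main}. Theorems~\ref{t:gain} and~\ref{t:counter} give
\[
\max\Big\{\frac1{4K},\frac{10^{-4}}{K-1}\Big\}\le p_*(d,K)-2\le\frac{2-c_0}{K-1}\qquad(d\ge1,\ K>1).
\]
As $K\to\infty$, the two bounds differ by a factor less than $8$. We do not determine the exact value of $p_*(d,K)$.
\end{remark}

\subsection{Comments on the main results and their proofs}

Write $Y=\partial_t+v\cdot\nabla_x$. We do not use Gehring's lemma. We work instead with the operator
\[
\cT=\Id+2\nabla_v(Y-\Delta_v)^{-1}\nabla_v\cdot,
\]
which is a contraction of $L^2$ and plays the part of the Beurling--Ahlfors transform. As in the elliptic theory \cite{IS}, a Neumann series gives \eqref{e:gain} once the $L^p$ norm of $\cT$ is less than $\frac{K+1}{K-1}$. Theorem~\ref{t:gain} thus follows from the next estimate.

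\begin{theorem}[Dimension-free estimate for the Kolmogorov equation]\label{t:T}
For all $d\ge1$ and $2\le p<\infty$, the norm of $\cT$ on $L^p(\R^{1+2d};\mathbb C^d)$ is at most $10^4p$.
\end{theorem}

Its proof uses three classical devices: bilinear estimates along a heat flow \cite{NV}, the dissipation of the $L^q$ norm for $q\le2$ \cite{Stein}, and averaging over dyadic grids \cite{Pet}. Two further points give a constant that is both dimension-free and linear in $p$. Averages in time and in phase space are combined into one martingale, so that a single maximal inequality is needed. Moreover, Gaussian averages with different covariances, which are not pointwise comparable in high dimension, are compared through the $L^q$ dissipation.

Theorem~\ref{t:sharp} starts from the bound $p-1$ for the parabolic version of $\cT$. The idea behind this bound is taken from the recent proof of Iwaniec's conjecture \cite{A+}, where a function is projected in $L^2$ onto the $1$-Lipschitz functions. What we add is that this projection is a gradient map, so that it also handles the time derivative. The transport term is then treated using the regularity in $x$ of solutions to equations with coefficients independent of $x$.

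For Theorem~\ref{t:counter}, we expand Burkholder's function to third order. In the parabolic setting the resulting cubic functional vanishes on an explicit limiting profile, comparable to the radial stretchings of \cite{BM}. Free transport perturbs the value on this profile at first order and makes it negative. Combining this with laminates, which alone lead to $p_K$ \cite{AFS,DL}, lowers the exponent.

\subsection{Short review of literature}

The gain of integrability for elliptic equations in any dimension is due to Meyers \cite{Meyers}. In the plane the critical exponent is $p_K$, by Astala's theorem \cite{Astala,LN}, even for scalar coefficients \cite{AFS}. Iwaniec and Sbordone \cite{IS} obtained a dimension-free range and conjectured that $p_K$ is critical in every dimension. The norm of the Beurling--Ahlfors transform was found in \cite{A+}, where applications to elliptic equations in all dimensions are announced.

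For parabolic equations the qualitative result goes back to \cite{GS}. In one space dimension, Dong and Li \cite{DL} proved $L^p$ estimates for $|p-2|<c/K$ and their failure at $p_K$, and left the optimal endpoints open. Theorem~\ref{t:sharp} identifies the upper one in every dimension.

For \eqref{e:main}, the gain was stated in \cite{GIMV} and proved in \cite{GIM}. Anceschi, Guerand and Isernia \cite{AGI} extended it to nonlinear ultraparabolic equations, again with a small exponent produced by a Gehring lemma. Estimates for all $p$ are known when the coefficients are constant or have some regularity in $(x,v)$; see \cite{DY,KLN,AN}. In particular, the boundedness of $\cT$ on $L^p$ is known, and the content of Theorem~\ref{t:T} is the size of the constant. For another way of obtaining dimension-free constants in parabolic estimates, see \cite{KP}.

\subsection{Organization and notation}

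Section~\ref{s:prelim} contains standard material. Theorem~\ref{t:T} is proved in Section~\ref{s:T}, and Theorems~\ref{t:gain}, \ref{t:sharp} and~\ref{t:counter} in Sections~\ref{s:app}, \ref{s:sharp} and~\ref{s:counter} respectively. The last section is independent of Sections~\ref{s:T}--\ref{s:sharp}.

We write $\|\cdot\|_p$ both for the $L^p$ norm on the whole space and for the operator norm on $L^p$. Gradients of vector fields are measured in the Hilbert--Schmidt norm, and coefficient matrices in the operator norm. Replacing $f$ by $f(t/\sqrt{\lambda\Lambda},x/\sqrt{\lambda\Lambda},v)$ divides $\cA,\cB,\cS$ by $\sqrt{\lambda\Lambda}$. We therefore assume from now on that the eigenvalues of $\cA$ lie in $[1/K,K]$, and we set $k=\frac{K-1}{K+1}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak solutions}

We use the same notion as \cite{AIN,GIM}.

\begin{definition}[Weak solutions]
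A weak solution of \eqref{e:main} in a set $O$ is a function $f$ with $f,\nabla_vf\in L^2(O)$ that satisfies the equation in the sense of distributions in the interior of $O$.
\end{definition}

\subsection{The Kolmogorov equation}

Put $f^\sharp(t,x,v)=f(t,x+tv,v)$. This change of variables preserves the measure, and
\[
(Yf)^\sharp=\partial_tf^\sharp,\qquad(\nabla_vf)^\sharp=D_tf^\sharp,\qquad\text{where } D_t:=\nabla_v-t\nabla_x .
\]
If $(\xi,\eta)$ is the Fourier variable of $(x,v)$, the symbol of $D_t$ is $i\eta_t$, with $\eta_t=\eta-t\xi$. For a bounded interval $I$, let
\[
\fq_I(\xi,\eta)=\int_I|\eta_r|^2\dd r .
\]
For any non-negative quadratic form $\fq$, the Fourier multiplier $e^{-\fq}$ is the convolution with a centered Gaussian probability measure on $\R^{2d}$. Define
\[
(\cG S)^\sharp(t)=\int_{-\infty}^te^{-\fq_{(s,t)}}S^\sharp(s)\dd s,\qquad
\cR Z=\nabla_v\cG(\nabla_v\cdot Z),\qquad \cT=\Id+2\cR .
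\]
These operators are \emph{causal}: their values for $t<t_1$ depend only on the data for $t<t_1$.

\begin{lemma}[Constant coefficients]\label{l:kolmo}
Let $t_0<t_1$, and let $Z,S\in L^2$ vanish for $t<t_0$.
\begin{itemize}
\item[(i)] The function $u=\cG(\nabla_v\cdot Z+S)$ is the only solution in $L^2(\{t<t_1\})$ of $(Y-\Delta_v)u=\nabla_v\cdot Z+S$ that vanishes for $t<t_0$. It is bounded in $L^2_{x,v}$ for $t<t_1$.
\item[(ii)] $\cT$ extends to a contraction of $L^2(\R^{1+2d};\mathbb C^d)$.
\item[(iii)] On the strip $\{t_0<t<t_1\}$, the operators $\cG$, $\nabla_v\cG$ and $\cG\nabla_v\cdot$ map $L^r$ to $L^{\bar r}$ whenever $0\le\frac1r-\frac1{\bar r}<\frac1{4d+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Fourier transforms of $u^\sharp,Z^\sharp,S^\sharp$ satisfy the ordinary differential equation
\[
\partial_t\hat u+|\eta_t|^2\hat u=i\eta_t\cdot\hat Z+\hat S .
\]
Duhamel's formula and the energy inequality for it give (i). If $S=0$, then
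$|\hat Z+2i\eta_t\hat u|^2=|\hat Z|^2-2\partial_t|\hat u|^2$, which gives (ii).

By a shear and a dilation, the kernel of $e^{-\fq_{(s,t)}}$ has norm $C(t-s)^{-2d(1-1/m)}$ in $L^m(\R^{2d})$. Applying $D_t$ or $D_s$ costs a factor $C(t-s)^{-1/2}$. These functions of $t-s$ are in $L^m(0,t_1-t_0)$ if $1-\frac1m<\frac1{4d+2}$, and Young's inequality gives (iii).
\end{proof}

\subsection{Poincar\'e inequality and H\"older estimate}

We shall quote two results.

\begin{proposition}[Poincar\'e inequality, {\cite{AAMN}, \cite[\S4.2]{GIM}}]\label{p:poincare}
Every weak solution of \eqref{e:main} in $Q_r$ satisfies
\[
\Big\|f-\fint_{Q_r}f\Big\|_{L^2(Q_r)}\le C(d,\Lambda,r)\big(\|\nabla_vf\|_{L^2(Q_r)}+\|\cS\|_{L^2(Q_r)}\big).
\]
\end{proposition}

\begin{proposition}[H\"older estimate, \cite{GIMV}]\label{p:holder}
There is $\alpha=\alpha(d,K)>0$ such that, for bounded open sets $O'\Subset O$, every weak solution of $Yf=\nabla_v\cdot(\cA\nabla_vf)$ in $O$ satisfies $\|f\|_{C^\alpha(O')}\le C(d,K,O,O')\|f\|_{L^2(O)}$.
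\end{proposition}

Solutions in \cite{GIMV} are also required to be in $L^\infty_tL^2_{x,v}$. Locally this is automatic, by Lemma~\ref{l:kolmo}(i) applied to a cut-off of $f$.

\section{Proof of the dimension-free estimate}\label{s:T}

In this section we work with the functions $f^\sharp$, drop the sign $\sharp$, and write $y=(x,v)$. We fix $p\ge2$ and $q=p/(p-1)\in(1,2]$. Note that $\frac2p+\frac{2-q}q=1$. We set
\[
\kappa=\tfrac1{32},\qquad P_I=e^{-\kappa\fq_I}.
\]

\subsection{Gaussian averages}

An affine function $\ell$ with values in a Hilbert space satisfies $|\ell(r)|^2\le(1+3r^2)\fint_{-1}^1|\ell|^2$, by the Cauchy--Schwarz inequality. Hence, for intervals $J\subset I$ with $|I|\le2|J|$,
\begin{equation}\label{e:affine}
\sup_J|\ell|^2\le4\fint_J|\ell|^2,\qquad\int_I|\ell|^2\le16\int_J|\ell|^2 .
\end{equation}
This applies to $r\mapsto\eta_r$ and to $r\mapsto D_r\phi(y)$.

\begin{lemma}[Dissipation]\label{l:diss}
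Let $J$ be a bounded interval. Let $\phi$ be a vector-valued Schwartz function on $\R^{2d}$, and $\psi$ a positive Schwartz function with $|\phi|\le\psi$. Then
\begin{gather}
2\kappa\int_J|D_rP_J\phi|^2\dd r\le P_J|\phi|^2-|P_J\phi|^2,\label{e:var}\\
\kappa q(q-1)\int_J\int|D_rP_J\phi|^2(P_J\psi)^{q-2}\dd y\dd r\le\|\phi\|_q^q-\|P_J\phi\|_q^q.\label{e:diss}
\end{gather}
\end{lemma}

\begin{proof}
Write $P^\theta=e^{-\theta\kappa\fq_J}$ for $\theta\in[0,1]$. By Jensen's inequality,
\[
\partial_\theta P^\theta|P^{1-\theta}\phi|^2=2\kappa P^\theta\int_J|D_rP^{1-\theta}\phi|^2\dd r\ge2\kappa\int_J|D_rP_J\phi|^2\dd r,
\]
and \eqref{e:var} follows.

The Hessian of $H_\eps=(|\cdot|^2+\eps^2)^{q/2}-\eps^q$ is at least $q(q-1)(|\cdot|^2+\eps^2)^{q/2-1}$. Differentiate $\int H_\eps(P^\theta\phi)$ in $\theta$, use $|P^\theta\phi|\le P^\theta\psi$, and let $\eps\to0$. This gives
\[
\kappa q(q-1)\int_0^1\int_J\int|D_rP^\theta\phi|^2(P^\theta\psi)^{q-2}\dd y\dd r\dd\theta\le\|\phi\|_q^q-\|P_J\phi\|_q^q .
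\]
By the Cauchy--Schwarz inequality and the concavity of $a\mapsto a^{2-q}$,
\[
|D_rP_J\phi|^2\le P^{1-\theta}\big(|D_rP^\theta\phi|^2(P^\theta\psi)^{q-2}\big)\,(P_J\psi)^{2-q}.
\]
Since $P^{1-\theta}$ preserves integrals, we obtain \eqref{e:diss}.
\end{proof}

The next lemma allows us to remove an unwanted Gaussian average.

\begin{lemma}[Removing an average]\label{l:remove}
Let $M=e^{-\fq}$ with $0\le\fq\le\fq_I$, let $J$ be a half of $I$, and let $g$ be a positive Schwartz function. Then
\[
\|(Mg-2g)_+\|_q^q\le16q^2\int_J\int|D_rg|^2g^{q-2}\dd y\dd r .
\]
\end{lemma}

\begin{proof}
For $0\le b\le\frac12$ we have $(1-2b)^q\le1-2b\le2(1-\sqrt b)^2\le2(1-b^{q/2})^2$. By homogeneity, $(a-2b)_+^q\le2(a^{q/2}-b^{q/2})^2$ for all $a,b\ge0$. Let $h=g^{q/2}$ and let $m$ be the Gaussian measure of $M$. Jensen's inequality, Plancherel's theorem and $1-e^{-\fq}\le\fq_I$ give
\[
\|(Mg-2g)_+\|_q^q\le2\int\|h(\cdot-y')-h\|_2^2\dd m(y')=4\langle h-Mh,h\rangle\le4\int_I\|D_rh\|_2^2\dd r .
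\]
We conclude with \eqref{e:affine} and $4|D_rh|^2=q^2|D_rg|^2g^{q-2}$.
\end{proof}

\subsection{Dyadic intervals in time}\label{ss:dyadic}

Fix $F,G\in C_c^\infty(\R^{1+2d};\mathbb C^d)$ with $\|F\|_p=\|G\|_q=1$. Given $c\in\R$ and $\ell>0$, let $\cD_n$ be the partition of $\R$ into the intervals $c+2^{-n}\ell[m,m+1)$, $m\in\mathbb Z$, and let $\cD(c,\ell)=\bigcup_{n\ge0}\cD_n$. Let $I_n(t)$ be the interval of $\cD_n$ that contains $t$, and let $J_n(t)=I_n(t)\setminus I_{n+1}(t)$ be the half of it that does not. We define the following functions of $(t,y)$:
\begin{gather*}
F_n(t)=P_{I_n(t)}F(t),\qquad G_n(t)=P_{I_n(t)}G(t),\qquad g_n(t)=P_{I_n(t)}|G(t)|,\\
\bar g_n(t)=\fint_{I_n(t)}g_n(r)\dd r,\qquad \alpha_n(t)=P_{J_n(t)}|F_{n+1}(t)|^2-|F_n(t)|^2 .
\end{gather*}
We have $F_n(t)=P_{J_n(t)}F_{n+1}(t)$, so $\alpha_n\ge0$. The same relation holds for $G_n$ and $g_n$. The function $g_n(t)$ is positive unless $G(t)\equiv0$; such times contribute nothing and are omitted below.

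Since $\alpha_n^{p/2}\le P_{J_n}|F_{n+1}|^p-|F_n|^p$, a telescoping sum gives
\begin{equation}\label{e:lp}
\sum_n\iint\alpha_n^{p/2}\dd y\dd t\le1 .
\end{equation}
In the same way, \eqref{e:diss} gives
\begin{equation}\label{e:lq}
\sum_n\int_\R\int_{J_n(t)}\int|D_r\phi_n(t)|^2g_n(t)^{q-2}\dd y\dd r\dd t\le\frac1{\kappa q(q-1)}=\frac{32p}{q^2}
\end{equation}
for $\phi_n=G_n$ and for $\phi_n=g_n$.

\begin{lemma}[Carleson embedding]\label{l:carleson}
We have $\sum_n\iint\alpha_n\,\bar g_n^{\,2-q}\dd y\dd t\le p^{2-q}$.
\end{lemma}

\begin{proof}
Fix $N$. Consider the $\sigma$-finite measure on the tuples $(t,y_0,\dots,y_N)$ defined as follows. The pair $(t,y_0)$ is distributed according to Lebesgue measure. Given this pair, the increments $y_{n+1}-y_n$ are independent, and their laws are the Gaussian measures of the operators $P_{J_n(t)}$. Let $\E$ denote the integral. Each pair $(t,y_n)$ is distributed according to Lebesgue measure.

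Let $\mathcal F_n$ be generated by $I_n(t),y_0,\dots,y_n$. The intervals $J_0(t),\dots,J_{n-1}(t)$ depend only on $I=I_n(t)$. Thus, given $\mathcal F_n$, the time $t$ is uniform in $I$. If $I_\pm$ are the halves of $I$, then
\[
P_I\fint_I|G|=\frac12P_{I_+}\Big(P_{I_-}\fint_{I_-}|G|\Big)+\frac12P_{I_-}\Big(P_{I_+}\fint_{I_+}|G|\Big).
\]
Hence $\bar g_n(t,y_n)$ is a martingale. Its running maximum $X_n$ satisfies $\|X_N\|_q\le p$, by Doob's inequality. Since $X_n$ is a function of $(t,y_0,\dots,y_n)$ and $X_n\le X_{n+1}$,
\[
\iint\alpha_n\bar g_n^{\,2-q}\le\E\big[\alpha_n(t,y_n)X_n^{2-q}\big]
\le\E\big[|F_{n+1}(t,y_{n+1})|^2X_{n+1}^{2-q}\big]-\E\big[|F_n(t,y_n)|^2X_n^{2-q}\big].
\]
By H\"older's inequality, the sum over $n<N$ is at most $\|F_N\|_p^2\|X_N\|_q^{2-q}\le p^{2-q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:T}}

\begin{proof}[Proof of Theorem~\ref{t:T}]
With $F$ and $G$ as above,
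\[
\iint\cR F\cdot G\dd y\dd t=\iint_{s<t}\cN(s,t)\dd s\dd t,\qquad
\cN(s,t)=\int D_te^{-\fq_{(s,t)}}\big(D_s\cdot F(s)\big)\cdot G(t)\dd y .
\]
For an interval $I$, let $T_I=\{(s,t)\in I^2:t-s\ge|I|/2\}$ and $\Phi(I)=\iint_{T_I}|\cN|$. We claim that
\begin{equation}\label{e:grid}
\sum_{I\in\cD(c,\ell)}\Phi(I)\le1028\,p\qquad\text{for all } c,\ell.
\end{equation}

Let $I\in\cD_n$ and $(s,t)\in T_I$. Then $s\in I_-=J_n(t)$ and $t\in I_+=J_n(s)$. By \eqref{e:affine}, the form $\fq=\fq_{(s,t)}-2\kappa\fq_I$ satisfies $0\le\fq\le\fq_I$. With $M=e^{-\fq}$ we have $e^{-\fq_{(s,t)}}=P_IMP_I$. All these operators commute with $D_s$ and $D_t$. Moving $D_s$ and one factor $P_I$ onto $G$ yields
\[
\cN(s,t)=-\sum_{i,j}\int M\big(D_{t,i}F_{n,j}(s)\big)\,D_{s,j}G_{n,i}(t)\dd y .
\]
By the Cauchy--Schwarz and Jensen inequalities and the symmetry of $M$,
\[
|\cN(s,t)|^2\le\int|D_tF_n(s)|^2\big(Mg_n(t)\big)^{2-q}\dd y\ \int|D_sG_n(t)|^2g_n(t)^{q-2}\dd y .
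\]
Moreover $|D_tF_n(s)|^2\le64\,\alpha_n(s)/|I_+|$, by \eqref{e:affine} and \eqref{e:var}. Let $\int\cdot\dd\nu$ stand for $\sum_I|I_+|^{-1}\iint_{T_I}\int\cdot\dd y\dd s\dd t$. Using the Cauchy--Schwarz inequality again, and \eqref{e:lq}, we get
\begin{equation}\label{e:cs}
\Big(\sum_I\Phi(I)\Big)^2\le32p\cdot64\int\alpha_n(s)\big(Mg_n(t)\big)^{2-q}\dd\nu .
\end{equation}

Now $(Mg_n(t))^{2-q}\le(2g_n(t))^{2-q}+\rho^{2-q}$, where $\rho=(Mg_n(t)-2g_n(t))_+$. For the first term, concavity gives $\fint_{I_+}(2g_n(t))^{2-q}\dd t\le(4\bar g_n(s))^{2-q}$. By Lemma~\ref{l:carleson},
\[
\int\alpha_n(s)(2g_n(t))^{2-q}\dd\nu\le(4p)^{2-q}\le4p .
\]
For the second term, Lemma~\ref{l:remove} with $J=I_-$ and \eqref{e:lq} give $\int\rho^q\dd\nu\le512p$. By \eqref{e:lp} and H\"older's inequality,
\[
\int\alpha_n(s)\rho^{2-q}\dd\nu\le(512p)^{(2-q)/q}\le512p .
\]
Since $32\cdot64\cdot516<1028^2$, inequality \eqref{e:cs} implies \eqref{e:grid}.

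It remains to average over grids. For $\tau=t-s>0$,
\[
\int_0^\infty\int_\R\mathbf 1_{T_{[c,c+\ell)}}(s,t)\frac{\dd c\dd\ell}{\ell^2}=\int_\tau^{2\tau}\frac{\ell-\tau}{\ell^2}\dd\ell=\log2-\frac12 .
\]
On the other hand, for every $L>0$,
\[
\int_0^{2L}\int_\R\Phi\big([c,c+\ell)\big)\frac{\dd c\dd\ell}{\ell^2}
=\int_L^{2L}\fint_0^\ell\sum_{I\in\cD(c,\ell)}\Phi(I)\dd c\,\frac{\dd\ell}\ell\le1028\,p\log2 .
\]
Letting $L\to\infty$ gives $\iint_{s<t}|\cN|\le3.6\cdot1028\,p$. By duality $\|\cR\|_p\le3701p$, so that $\|\cT\|_p\le10^4p$.
\end{proof}

\section{Application to kinetic equations}\label{s:app}

\subsection{The equation in the whole space}

Let $\cA$ be defined on $\R^{1+2d}$, and let $\mu=(\cA+\Id)^{-1}(\cA-\Id)$. Then $|\mu|\le k<1$. Given $F\in L^2$, the two equations
\[
Z=(\cA-\Id)\cR Z+F\qquad\text{and}\qquad Z=\mu\cT Z+2(\cA+\Id)^{-1}F
\]
are equivalent. Since $\|\cT\|_2\le1$, they have exactly one solution in $L^2$. Consequently
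\begin{equation}\label{e:neumann}
\cR_\cA F:=2\cR\sum_{n\ge0}(\mu\cT)^n(\cA+\Id)^{-1}F
\end{equation}
is the only solution $V\in L^2$ of
\begin{equation}\label{e:V}
V=\cR\big((\cA-\Id)V+F\big).
\end{equation}
By causality, the same is true on any half-space $\{t<t_1\}$. If $F$ vanishes for $t<t_0$, then $\cR_\cA F=\nabla_vu$, where $u=\cG(\nabla_v\cdot Z)$ solves $Yu=\nabla_v\cdot(\cA\nabla_vu+F)$. Finally, \eqref{e:neumann} shows that
\begin{equation}\label{e:criterion}
k\|\cT\|_p<1\quad\Longrightarrow\quad\|\cR_\cA\|_p\le\frac{2\|\cR\|_p}{1-k\|\cT\|_p}.
\end{equation}

\subsection{Localization}

For an open set $O$, we write $O_-=O\cap\{t<0\}$.

\begin{lemma}[From global to local estimates]\label{l:local}
Let $p>2$ and $\|\cR_\cA\|_p\le N$. Let $\sigma\in[2,p]$ satisfy $\frac1\sigma<\frac1p+\frac1{4d+2}$, and let $O'\Subset O$ be bounded open sets. Then every weak solution of \eqref{e:main} in $O_-$ satisfies
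\[
\|\nabla_vf\|_{L^p(O'_-)}\le C\big(\|f\|_{L^2(O_-)}+\|\nabla_vf\|_{L^2(O_-)}+\|\cS\|_{L^\sigma(O_-)}\big),
\]
where $C$ depends only on $d,K,\|\cB\|_\infty,p,\sigma,N,O,O'$.
\end{lemma}

\begin{proof}
By interpolation, $\cR_\cA$ is bounded on $L^r$ for $2\le r\le p$. Let $2\le r<\bar r\le p$ with $\frac1r-\frac1{\bar r}<\frac1{4d+2}$. It suffices to show that $L^r$ bounds for $f$ and $\nabla_vf$ in $O_-$ imply $L^{\bar r}$ bounds in $O'_-$. Indeed, finitely many such steps, on nested sets, lead from $2$ to $p$.

Let $\zeta\in C_c^\infty(O)$ and $u=\zeta f$. For $t<0$ we have $(Y-\Delta_v)u=\nabla_v\cdot Z+S$, with
\[
Z=(\cA-\Id)\nabla_vu-f\cA\nabla_v\zeta,\qquad
S=\zeta\cS+\zeta\cB\cdot\nabla_vf+fY\zeta-\cA\nabla_vf\cdot\nabla_v\zeta .
\]
Here $Z$ and $S-\zeta\cS$ are bounded in $L^r$, and $\zeta\cS$ is bounded in $L^{\min(\sigma,\bar r)}$. By Lemma~\ref{l:kolmo}, the functions $u=\cG(\nabla_v\cdot Z+S)$ and $\nabla_v\cG S$ are bounded in $L^{\bar r}(\{t<0\})$. In particular, $f$ is bounded in $L^{\bar r}$ where $\zeta=1$.

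We repeat the computation with a second cut-off, supported where the first equals $1$ and itself equal to $1$ on $O'$. The function $V=\nabla_vu-\nabla_v\cG S=\cR Z$ solves \eqref{e:V} for $t<0$, with
\[
F=(\cA-\Id)\nabla_v\cG S-f\cA\nabla_v\zeta .
\]
This $F$ is now bounded in $L^2\cap L^{\bar r}(\{t<0\})$. Hence so are $V=\cR_\cA F$ and $\nabla_vu$.
\end{proof}

\subsection{Proof of the dimension-free gain of integrability}

\begin{proof}[Proof of Theorem~\ref{t:gain}]
We first check that $k\|\cT\|_p<1$. We have $\|\cT\|_2\le1$ and $\|\cT\|_{20}\le2\cdot10^5$. By the Riesz--Thorin theorem,
\begin{equation}\label{e:RT}
\|\cT\|_p\le(2\cdot10^5)^{\frac{10}9(1-\frac2p)}\le e^{14(1-\frac2p)}\qquad(2\le p\le20).
\end{equation}
If $p-2\le\frac1{4K}$, then $\log\|\cT\|_p\le\frac7{4K}<\frac2K<\log\frac1k$.

For $2<p\le4$, \eqref{e:RT} and convexity give $\|\cT\|_p\le1+e^7(p-2)$. For $p\ge4$, Theorem~\ref{t:T} gives $\|\cT\|_p\le2\cdot10^4(p-2)$. Thus, if $p-2\le10^{-4}/(K-1)$, then $\|\cT\|_p<1+\frac2{K-1}=\frac1k$.

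By Galilean invariance we may take $z=0$. Extend $\cA$ by $\Id$ outside the cylinder. By \eqref{e:criterion}, Lemma~\ref{l:local} applies to $f-\fint_{Q_{\gamma R}}f$. Together with Proposition~\ref{p:poincare}, it gives \eqref{e:gain}.
\end{proof}

\section{Coefficients that are continuous in position}\label{s:sharp}

\subsection{The heat equation}

Let $\cT_0$ be the operator on $\R\times\R^d$ obtained from $\cT$ by suppressing the variable $x$. It is the Fourier multiplier with symbol $\Id-2\eta\otimes\eta/(i\tau+|\eta|^2)$. The following proof is that of \cite{A+}, except for the treatment of the time derivative.

\begin{proposition}[The parabolic bound]\label{p:heat}
For $2<p<\infty$, the norm of $\cT_0$ on $L^p(\R^{1+d};\R^d)$ is at most $p-1$.
\end{proposition}

\begin{proof}
The adjoint of $\cT_0$ is its conjugate by time reversal. It is therefore enough to prove the bound $p-1$ on $L^q$, where $q=p/(p-1)$. By density, we may consider a real Schwartz field $F$ whose Fourier transform vanishes near the origin. Let $u$ be the Schwartz solution of $\partial_tu-\Delta u=\nabla\cdot F$. Put $X=-F/2$ and $X'=\cT_0F/2$, so that $X+X'=\nabla u$.

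Let $\cC$ be the closed convex set of $1$-Lipschitz functions in $L^2(\R^d)$, and let $w(t)$ be the projection of $u(t)$ onto $\cC$. We need three properties of $w$.

First, the projection commutes with translations and is firmly non-expansive. Thus the finite differences in $v$ satisfy $\|\partial^hw\|_2^2\le\langle\partial^hw,\partial^hu\rangle$. It follows that $w(t)\in H^1$ and $\int\nabla w\cdot\nabla(u-w)\dd v\ge0$.

Second, almost everywhere either $\nabla w=\nabla u$ or $|\nabla w|=1$. Indeed, the gradients agree almost everywhere on $\{u=w\}$. Suppose that $u(v_0)>w(v_0)$ and that $w$ is differentiable at $v_0$, with $|\nabla w(v_0)|<1$. Take a small ball around $v_0$ in which $u>w$ and on whose boundary $w>w(v_0)-|v-v_0|$. Replace $w$ in this ball by $\max\{w,w(v_0)+\eps-|v-v_0|\}$, with $\eps>0$ small. We get $\tilde w\in\cC$ with $\langle u-w,\tilde w-w\rangle>0$, which is impossible. The case $u(v_0)<w(v_0)$ is symmetric.

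Third, the projection is the gradient of the $C^1$ functional $\frac12\|u\|_2^2-\frac12\operatorname{dist}(u,\cC)^2$. Hence $\iint w\,\partial_tu\dd v\dd t=0$.

By the equation and the first and third properties,
\begin{equation}\label{e:proj}
\iint\big(2X\cdot\nabla w-|\nabla w|^2\big)=\iint\big(w\,\partial_tu+\nabla w\cdot\nabla(u-w)\big)\ge0 .
\end{equation}
Write $a=|X|$ and $b=|X'|$. For $\ell>0$, let $L_\ell=a^2-b^2$ if $a+b\le\ell$, and $L_\ell=2\ell a-\ell^2$ otherwise. We claim that the integrand on the left of \eqref{e:proj} is at most $L_1$. If $|\nabla w|=1$, it is at most $2a-1\le L_1$. If $\nabla w=\nabla u$, it equals $a^2-b^2$, and $a-b\le|\nabla u|\le1$. When $a+b>1$, this gives $|a-1|\le b$, that is, $a^2-b^2\le2a-1$. The claim follows.

Thus $\iint L_1\ge0$. Applying this to $F/\ell$, we get $\iint L_\ell\ge0$ for all $\ell$. As in \cite{BM}, we compute
\[
\int_0^\infty\ell^{q-3}L_\ell\dd\ell=\frac2{q(2-q)}\big((p-1)a-b\big)(a+b)^{q-1},
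\]
and $\int_0^\infty\ell^{q-3}|L_\ell|\dd\ell\le C(a+b)^q$. By Fubini's theorem, the right-hand side has a non-negative integral. Burkholder's inequality \cite{Burk} for numbers $a,b\ge0$,
\[
(p-1)^qa^q-b^q\ge q(1-1/p)^{q-1}\big((p-1)a-b\big)(a+b)^{q-1},
\]
now gives $\|X'\|_q\le(p-1)\|X\|_q$.
\end{proof}

The proofs of Lemma~\ref{l:kolmo}, \eqref{e:criterion} and Lemma~\ref{l:local} remain valid without the variable $x$, with $d+2$ in place of $4d+2$. Moreover, $k(p-1)<1$ means exactly that $p<p_K$. Using also the parabolic Caccioppoli inequality, we find that weak solutions of $\partial_tf=\nabla_v\cdot(\cA(t,v)\nabla_vf)+\cS$ in a bounded open set $O\subset\R^{1+d}$ satisfy
\begin{equation}\label{e:parabolic}
\|\nabla_vf\|_{L^p(O')}\le C\big(\|f\|_{L^2(O)}+\|\cS\|_{L^p(O)}\big)\qquad(2<p<p_K,\ O'\Subset O).
\end{equation}

\subsection{Coefficients independent of position}

Fix a distance on $\R^{1+2d}$ that is left-invariant and homogeneous for the dilations $\delta_r$ \cite{HS}. Its balls $\sB_r(z)$ have volume $cr^{4d+2}$. We write $m\sB_r(z)=\sB_{mr}(z)$.

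\begin{lemma}[Reverse H\"older inequality]\label{l:RH}
Let $\cA=\cA(t,v)$ and $2<p_1<p_K$. There are $m=m(d)>5$ and $C=C(d,K,p_1)$ such that, for every ball $\sB$, every weak solution of $Yf=\nabla_v\cdot(\cA\nabla_vf)$ in $m\sB$ satisfies
\[
\Big(\fint_{5\sB}|\nabla_vf|^{p_1}\Big)^{1/p_1}\le C\Big(\fint_{m\sB}|\nabla_vf|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Left translations and dilations preserve the assumptions, so let $\sB=\sB_1(0)$. Choose $m$ and two cylinders $Q',Q''$ of the form $Q_r(t_0,0,0)$ with $5\sB\Subset Q'\Subset Q''\Subset m\sB$. Normalize so that $\|\nabla_vf\|_{L^2(m\sB)}\le1$. By Proposition~\ref{p:poincare}, we may subtract a constant to get $\|f\|_{L^2(Q'')}\le C$.

Let $\partial^hf=f(t,x+h,v)-f(t,x,v)$. The iterated differences $(\partial^h)^nf$ solve the same equation as $f$. Applying Proposition~\ref{p:holder} to them successively, on nested sets, gives $|(\partial^h)^nf|\le C_n|h|^{n\alpha}$ near $\overline{Q'}$ for all $n\ge0$ and small $h$. Take $n\alpha>1$. On a segment, a bounded function whose $n$-th differences are $O(|h|^\beta)$ with $\beta>1$ is Lipschitz, by Marchaud's inequality \cite[Chapter~2, \S8]{DeL}. Hence $|f|+|\nabla_xf|\le C$ in $Q'$.

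For almost every $x$, the function $f(\cdot,x,\cdot)$ therefore solves a parabolic equation with the bounded source $-v\cdot\nabla_xf$. We apply \eqref{e:parabolic} and integrate in $x$.
\end{proof}

\begin{lemma}[Global estimate]\label{l:global}
If $\cA=\cA(t,v)$ and $2<p<p_K$, then $\|\cR_\cA\|_p\le C(d,K,p)$.
\end{lemma}

\begin{proof}
We use the level set argument of \cite{CP,AM}. Fix $p_1\in(p,p_K)$ and $F\in C_c^\infty$. Let $N>1$ and $\delta\in(0,1)$, and set $g=|\cR_\cA F|^2$ and $h=g+|F|^2/\delta$. These functions are integrable.

Let $\ell>0$. Almost every point of $\{g>\ell\}$ is the center of a largest ball on which $h$ has mean $\ell$; the mean is smaller on all larger concentric balls. By Vitali's lemma, there are disjoint such balls $\sB_i$ for which the $5\sB_i$ cover almost all of $\{g>\ell\}$.

For fixed $i$, write $\cR_\cA F=V_1+V_2$ with $V_1=\cR_\cA(F\mathbf 1_{m\sB_i})$. The $L^2$ bound gives $\int|V_1|^2\le C\delta\ell|\sB_i|$. The field $V_2$ is the velocity gradient of a solution of the homogeneous equation in $m\sB_i$, and $\fint_{m\sB_i}|V_2|^2\le C\ell$. By Lemma~\ref{l:RH}, $\int_{5\sB_i}|V_2|^{p_1}\le C\ell^{p_1/2}|\sB_i|$. On $\{g>N\ell\}$ we have
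$g\le4|V_1|^2+2^{p_1}(N\ell)^{1-p_1/2}|V_2|^{p_1}$. Therefore
\[
\int_{\{g>N\ell\}}g\le C(\delta+N^{1-p_1/2})\sum_i\ell|\sB_i|\le2C(\delta+N^{1-p_1/2})\int_{\{h>\ell/2\}}h .
\]
Multiply by $\ell^{p/2-2}$ and integrate over $(0,L)$. The finite quantity $E_L=\int g\min(g,L)^{p/2-1}$ then satisfies
\[
E_L\le CN^{p/2-1}(\delta+N^{1-p_1/2})\big(E_L+\delta^{-p/2}\|F\|_p^p\big).
\]
Choose $N$ large and then $\delta$ small, absorb $E_L$, and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Galilean translations preserve $\omega$, so we take $z=0$. Fix a position $x_0$ in the cylinder, and let $\cA_0(t,v)=\cA(t,x_0,v)$, extended by $\Id$ to all $(t,v)$. Let $\cA_1$ equal $\cA$ at the points of the cylinder where $|x-x_0|<\rho$, and $\cA_0$ elsewhere. By \eqref{e:V},
\[
\cR_{\cA_1}=\cR_{\cA_0}+\cR_{\cA_0}(\cA_1-\cA_0)\cR_{\cA_1}.
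\]
By Lemma~\ref{l:global}, we can choose $\rho$, independently of $x_0$, so that $\cR_{\cA_0}(\cA_1-\cA_0)$ has norm at most $\frac12$ on $L^2$ and on $L^p$. Then $\|\cR_{\cA_1}\|_p\le C$, and Lemma~\ref{l:local} applies in $\{|x-x_0|<\rho\}$. A finite covering and Proposition~\ref{p:poincare} give \eqref{e:gain}.
\end{proof}

\section{A counterexample below the parabolic exponent}\label{s:counter}

It is enough to treat $d=1$, since a solution depending only on $(t,x_1,v_1)$ is a solution in every dimension.

\subsection{Perturbations}

A \emph{perturbation} in an open set $O\subset\R^3$ is a pair $(e,j)$ such that
\[
e=\partial_v\varphi,\qquad Y\varphi=\partial_vj,\qquad\varphi,j\in C_c^\infty(O).
\]
Multiplying the second equation by $v$ and by $\varphi$ shows that
\begin{equation}\label{e:null}
\int e=\int j=\int ej=0 .
\end{equation}
Perturbations form a vector space. They remain perturbations when composed with left translations and dilations. Since $\partial_vY=Y\partial_v+\partial_x$, each $\chi\in C_c^\infty(O)$ produces two of them:
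\begin{align}
\varphi&=\partial_v^2\chi, & j&=Y\partial_v\chi-\partial_x\chi;\label{e:pot1}\\
\varphi&=\partial_vY\chi+\partial_x\chi, & j&=Y^2\chi.\label{e:pot2}
\end{align}

Let $\cK=\{(a,b):a/K<b<Ka\}$, an open cone in the positive quadrant. If $(1+e,1+j)$ takes its values in $\cK$, then $v+\varphi$ solves \eqref{e:main} with $\cA=(1+j)/(1+e)$ and $\cB=\cS=0$. Let $\sC=(0,1)^3$. For $p>2$ and $\xi=(a,b)\in\cK$, set
\[
\Psi(\xi)=\sup\Big\{\int_\sC(a+e)^p:\ (e,j)\text{ is a perturbation in }\sC,\ \xi+(e,j)\in\cK\text{ everywhere}\Big\}.
\]
This function is $p$-homogeneous, and $a^p\le\Psi(\xi)\le\infty$. Our aim is to show that $\Psi(1,1)=\infty$ for some $p<p_K$.

\begin{lemma}[Superposition]\label{l:super}
If $(e,j)$ is a perturbation in $\sC$ and $\Xi=\xi+(e,j)$ takes its values in $\cK$, then $\int_\sC\Psi(\Xi)\le\Psi(\xi)$.
\end{lemma}

\begin{proof}
For $r>0$, the cells $\delta_r(n\circ\sC)$, $n\in\mathbb Z^3$, tile $\R^3$ up to a null set. Those that meet $\sC$ have diameter tending to $0$ with $r$. On a cell contained in $\sC$, let $\psi_r$ be the supremum of the means of $(\Xi_1+e')^p$, over the perturbations $(e',j')$ in this cell such that $\Xi+(e',j')\in\cK$. Put $\psi_r=0$ elsewhere. Adding such perturbations to $(e,j)$ shows that $\int_\sC\psi_r\le\Psi(\xi)$.

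Fix $z\in\sC$. A competitor in the definition of $\Psi(\Xi(z))$ takes its values in a compact subset of $\cK$. Since $\Xi$ is continuous, a rescaled copy of its perturbation is allowed in the cell of $z$ when $r$ is small. Along a sequence $r\to0$ we thus have $\liminf\psi_r\ge\Psi(\Xi)$ almost everywhere. The same openness shows that $\Psi$ is lower semicontinuous, hence measurable. Fatou's lemma ends the proof.
\end{proof}

From now on we write $M=\max(a,b)$ and $m=\min(a,b)$, and we define
\[
U_p(a,b)=M^p-\frac{p_K}2M^{p-1}(M-m),\qquad W(a,b)=M^2(M-3m).
\]
For $p=p_K$, the function $U_p$ is a multiple of Burkholder's function.

\begin{lemma}[Laminates]\label{l:lam}
If $\Psi(1,1)<\infty$, then $\Psi\ge\Psi(1,1)\,U_p$ in $\cK$.
\end{lemma}

\begin{proof}
For $a=b$ this is homogeneity. Let $a\neq b$ and
\[
0<\theta<\theta_0:=\frac{m-M/K}{M-M/K}=\frac{U_p(a,b)}{M^p}.
\]
There is a smooth $1$-periodic function $h$ with mean zero and values in $(M/K-m,M-m]$, which equals $M-m$ on an interval of length $\theta$. Let $\zeta\in C_c^\infty(\sC;[0,1])$ equal $1$ on an open cube $\sC'$.

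If $a<b$, use \eqref{e:pot1} with $\chi=\eps^3\zeta H(v/\eps)$, where $H$ is periodic and $H'''=h$. Then $(e,j)=(\zeta h(v/\eps),0)+O(\eps)$. If $b<a$, use \eqref{e:pot2} with $\chi=\eps^2\zeta H(t/\eps)$, where $H$ is periodic and $H''=h$. Then $(e,j)=(0,\zeta h(t/\eps))+O(\eps)$. In both cases the error vanishes in $\sC'$.

For small $\eps$, the function $(a,b)+(e,j)$ takes its values in $\cK$, and it equals $(M,M)$ on a set of measure at least $\theta|\sC'|-o(1)$. Lemma~\ref{l:super} gives $\Psi(a,b)\ge\theta|\sC'|M^p\Psi(1,1)$. Let $|\sC'|\to1$ and $\theta\to\theta_0$.
\end{proof}

\subsection{The effect of transport}

The next lemma is the step that has no parabolic counterpart.

\begin{lemma}[A negative cubic term]\label{l:cubic}
There is a perturbation $(e,j)$ in $\sC$ with $|e|,|j|\le1$ and $\int W(e,j)<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a profile in two variables.} We look for $w(t,y)$, compactly supported in $(0,\infty)\times\R$, such that
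\[
\mathcal E(w):=\iint W(t\,w_{yy},\,w_t/t)\dd t\dd y<0 .
\]
Let $\eps>0$ be small. Let $\phi$ be the $C^{1,1}$ function with $\phi'=1$ on $(-\infty,\frac15]$, $\phi''=-1/\eps$ on $(\frac15,\frac15+\eps)$, and $\phi=0$ on $[\frac15+\eps,\infty)$. Let $\vartheta(t)$ be $0$ for $t\le1-\eps$, be $1$ for $t\ge1$, and be affine in between. Set
\[
w(t,y)=\vartheta(t)\,\phi\big((t-1)_++y^2/2\big),\qquad
D=\big\{(t,y):t>1,\ t-1+y^2/2<\tfrac15\big\}.
\]
Then $a=tw_{yy}$ and $b=w_t/t$ are bounded functions. We call \emph{the layer} the set where the argument of $\phi$ lies in $(\frac15,\frac15+\eps)$. Beyond the layer, $w=0$.

Consider first $1-\eps<t<1$. Here $a=t\vartheta(\phi'+y^2\phi'')$ and $b=\phi/(t\eps)$. Where $y^2/2<\frac15$, we have $a=t\vartheta\ge0\ge b$, so that $W=3t\vartheta^2|\phi|/\eps+O(1)$. As $\eps\to0$, the contribution of this region tends to
\[
\int\big(\tfrac15-\tfrac{y^2}2\big)_+\dd y=|D| .
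\]
In the layer, $|b|\le1$ and $-C/\eps\le a\le1$. Thus $|M|\le1$ and $|W|\le C/\eps$. This part of the layer has area $O(\eps^2)$, so it contributes $O(\eps)$.

Consider next $t>1$. Here $a=t(\phi'+y^2\phi'')$ and $b=\phi'/t$. In $D$ we have $W=W(t,1/t)=t^3-3t$. In the layer, either $a<b$ and $W=b^3-3b^2a$, or $0\le b\le a\le t$. In both cases
\[
W=-\frac3ty^2(\phi')^2\phi''+O(1)=-\frac yt\,\partial_y\big[(\phi')^3\big]+O(1).
\]
The layer has area $O(\eps)$, and $\partial_y[(\phi')^3]$ vanishes outside it. Integrating by parts in $y$, we see that its contribution is $\iint_{t>1}t^{-1}(\phi')^3+O(\eps)$, which tends to $\iint_Dt^{-1}$.

Adding the contributions gives
\[
\lim_{\eps\to0}\mathcal E(w)=\iint_D\Big(1+t^3-3t+\frac1t\Big)=\iint_D\frac{(t-1)(t^3+t^2-2t-1)}t .
\]
This is negative, because $t^3+t^2-2t-1<0$ on $[1,\frac65]$. We fix $\eps$ so that $\mathcal E(w)<0$.

\emph{Step 2: regularization.} For functions supported in a fixed compact interval of positive times, $\mathcal E$ is continuous under $L^3$ convergence of $(w_{yy},w_t)$. After mollification we may therefore assume that $w$ is smooth. For the same reason, we may replace $w$ by $w(t,y)-\delta w(t,\delta y)$ with $\delta$ small. Then $\int w\dd y=0$ for every $t$, so that $w=\partial_y\Omega$ with $\Omega\in C_c^\infty((0,\infty)\times\R)$.

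\emph{Step 3: the third variable.} Let $\zeta\in C_c^\infty(\R)$ be non-negative and non-zero. We use \eqref{e:pot1} with
\[
\chi=t^{-2}\,\Omega(t,y)\,\zeta(v/L),\qquad y=tv-x .
\]
In the coordinates $(t,y,v)$, which preserve the measure, the operators $Y$, $\partial_v$, $\partial_x$ become $\partial_t$, $\partial_v+t\partial_y$, $-\partial_y$. Since $\partial_t(w/t)+w/t^2=w_t/t$, we find
\[
(e,j)=\zeta(v/L)\,(t\,w_{yy},\,w_t/t)+O(1/L),
\]
on a support of measure $O(L)$. Hence $\int W(e,j)=L\,\mathcal E(w)\int\zeta^3+O(1)$, which is negative for large $L$. A dilation, a left translation and multiplication by a small positive constant complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $(e,j)$ be given by Lemma~\ref{l:cubic}, and let $\beta=-\int W(e,j)>0$. These do not depend on $K$, and the constants $C$ below are absolute. Write $\bar p=p_K$, $e_1=\max(e,j)$ and $e_2=\min(e,j)$. For $0\le s\le1/(4\bar p)$, the pair $\Xi_s=(1+se,1+sj)$ takes its values in $\cK$, because $M-\frac{\bar p}2(M-m)\ge1-s-\bar ps>0$. We have
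\[
U_{\bar p}(\Xi_s)=(1+se_1)^{\bar p}-\frac{\bar p}2s(e_1-e_2)(1+se_1)^{\bar p-1}.
\]
In this range of $s$, the fourth derivative in $s$ is bounded by $C\bar p^3(\bar p-2)$. Taylor's formula gives
\[
U_{\bar p}(\Xi_s)=1+\frac{\bar p}2(e+j)s+\frac{\bar p(\bar p-1)}2ej\,s^2-\frac{\bar p(\bar p-1)(\bar p-2)}{12}W(e,j)s^3+O\big(\bar p^3(\bar p-2)s^4\big).
\]
Take $s=s_0/\bar p$ with $0<s_0\le\frac14$, and let
\[
p=\bar p-\frac{c_0}2(\bar p-2)=2+\frac{2-c_0}{K-1}.
\]
Since $U_p=M^{p-\bar p}U_{\bar p}$, we have $|U_p(\Xi_s)-U_{\bar p}(\Xi_s)|\le C(\bar p-p)s$. Using \eqref{e:null} and $\bar p-1\ge\bar p/2$, we get
\[
\int_\sC U_p(\Xi_s)\ge1+\frac{\bar p-2}{\bar p}\Big(\frac{\beta s_0^3}{24}-Cs_0^4-Cc_0s_0\Big).
\]
We choose $s_0$ and then $c_0$, independently of $K$, so that the bracket is positive. If $\Psi(1,1)$ were finite, Lemmas~\ref{l:super} and~\ref{l:lam} would give
\[
\Psi(1,1)\ge\int_\sC\Psi(\Xi_s)\ge\Psi(1,1)\int_\sC U_p(\Xi_s)>\Psi(1,1).
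\]
Hence $\Psi(1,1)=\infty$.

Now take disjoint cells $\sC_n=z_n\circ\delta_{r_n}\sC$ inside $Q_{1/2}$ that shrink to an interior point. Since $\Psi(1,1)=\infty$, each $\sC_n$ carries a perturbation $(e_n,j_n)=(\partial_v\varphi_n,j_n)$ with
\[
(1+e_n,1+j_n)\in\cK,\qquad\int_{\sC_n}(1+e_n)^p\ge1 .
\]
By the definition of $\cK$ and \eqref{e:null},
\[
\int_{\sC_n}\big((1+e_n)^2+(1+j_n)^2\big)\le2K\int_{\sC_n}(1+e_n)(1+j_n)=2K|\sC_n| .
\]
Thus $\sum e_n$ and $\sum j_n$ converge in $L^2$. So does $\sum\varphi_n$, by the Poincar\'e inequality in $v$. Set
\[
f=v+\sum_n\varphi_n,\qquad\cA=\frac{1+\sum_nj_n}{1+\sum_ne_n}\in[1/K,K].
\]
Then $f$ is a weak solution of $Yf=\partial_v(\cA\partial_vf)$ in every bounded open set, and $\partial_vf\notin L^p(Q_{1/2})$.
\end{proof}

\begin{remark}
Given $p>2$, choose $K$ so that $p=2+\frac{2-c_0}{K-1}$. By Theorem~\ref{t:counter}, \eqref{e:criterion} and Lemma~\ref{l:local}, we must have $k\|\cT\|_p\ge1$, even on real fields. Hence
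\[
p-1<1+\frac{2(p-2)}{2-c_0}\le\|\cT\|_p\le10^4p .
\]
The linear growth in Theorem~\ref{t:T} is therefore optimal, and Proposition~\ref{p:heat} fails for the Kolmogorov equation at every $p>2$.
\end{remark}

\end{document}
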